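\documentclass[12pt,reqno]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{\textsc{Deadlines and Ruin}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main result of Fudenberg and Koh's \emph{Racing to Ruin}, which describes a dangerous technology race under low, medium, and high trust. The date-zero gain from setting a deadline, relative to stopping only on news of the rival's stop, has a closed form. All three zones can be read from it without computing a posterior or a derivative.
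\end{abstract}

\section{Introduction}

In September 2026 the heads of several AI firms spoke in favor of slowing frontier development \citep[see the account in][]{fk2026b}. A firm that acts on such a statement takes two risks: its rival may be slow to notice, and may have no intention of following. How much confidence in the rival does stopping require? And how much makes an endless race unlikely?

\citet{fk2026a}, henceforth FK, answer these questions in a duopoly where stops are detected with a lag and each firm may be a ``crazy'' type that never stops. Their main result, Proposition~9, divides the prior odds $\ell$ of rationality at two thresholds $\underline\ell<\bar\ell$. Below $\underline\ell$, nobody stops in any equilibrium. Between the thresholds, both immediate stopping and endless racing are equilibrium outcomes. Above $\bar\ell$, two rational firms race forever with probability at most $(\bar\ell/\ell)^2$.\footnote{Result numbers and comparisons refer to the July 2026 arXiv version, which contains the only proof we know. There is also a draft dated August 17, 2026, whose proofs we have not examined.}

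FK give a separate argument for each zone. For low trust they compute the posterior over three states of the rival at every history without news, and differentiate a payoff difference to show that it is quasi-convex. For medium trust they compute two more deviation payoffs and study the sign changes of another derivative. For high trust they follow the posterior to late dates and bound arbitrary continuation plans up to two vanishing errors.

We replace these arguments with one identity. Compare the plan ``stop at date $x$ or on news, whichever comes first'' with the plan ``stop only on news.'' If a rational rival's own deadline is $Y$, the date-zero advantage of the first plan is a positive constant times
\[
e^{-\delta x}\big[\ell\,\Ex\, h(Y-x)-C\big],
\]
where $\delta$ and $C$ are positive constants and $h$ is an explicit function. We obtain $h$ by adding the two deadlines to the game in chronological order. The thresholds are $C/h(0)$ and $C/h(\infty)$. Low trust follows because $h$ never exceeds the larger of $h(0)$ and $h(\infty)$. Medium trust follows by setting $Y=0$ and $Y=\infty$. High trust follows by letting $x\to\infty$.

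The proof covers mixed and asymmetric equilibria, specifies play off the equilibrium path, and uses no result from FK. It does not need their restriction $\underline\ell<\bar\ell$, and it shows that the conditions for the two medium-trust outcomes are necessary as well as sufficient. The appendix, which the main proof does not use, gives short proofs of FK's extension to slow news and of their bounds on the frontier under perfect transparency.

\section{Related Literature}

\paragraph{Racing to ruin.}
The model, the thresholds, and the results are due to FK, as are several ideas that we reuse. The comparison with waiting for news comes from their low-trust argument, and on $[0,\infty]$ our $h$ equals their function $\varphi$. Their existence proof (Online Appendix~I) works with planned stopping dates and notes that date-zero rankings of such dates persist while no news arrives. Their proofs of Propositions 9, 12, and 13 also pass to late dates, when few planned stops remain. What we add is the derivation of $h$ one deadline at a time, a convex-combination bound in place of quasi-convexity, and the observation that this single function settles every zone.

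\paragraph{Timing games and reputation.}
Treating a strategy as a distribution over concession dates is standard for wars of attrition; see \citet{hww1988} and, with behavioral types, \citet{ag2000}. Types that never concede go back to \citet{kw1982}. \citet{gale1995} studies coordination with irreversible actions.

\paragraph{AI races.}
\citet{abs2016} model a static tradeoff between speed and safety. \citet{fk2026b} let firms vary their speed and resume after a pause. They also find three regimes, indexed by the hazard rather than by trust, and their game differs from the one studied here.

\section{Model}

We restate the environment of Section~6 of FK.

\paragraph{Time and payoffs.}
There are two firms, and $j$ denotes the rival of firm $i$. Firm $i$ is \emph{active} until it stops, irreversibly, at a date $\tau_i\in[0,\infty]$. Its technology at date $t$ is $t_i=t\wedge\tau_i$ and its flow profit is $e^{\alpha t_i-\beta t_j}$. While at least one firm is active, a disaster that ends all profits arrives at rate $\lambda$. The discount rate is $r$. We assume $r,\alpha,\beta>0$ and $\lambda>\alpha$.\footnote{FK also assume $\beta<\alpha$ and $r>\alpha-\beta$. We use neither.} Firm $i$'s payoff is $\int_0^\infty M_t\de t$, where
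\[
M_t:=\exp\big\{-rt-\lambda\big(t\wedge(\tau_1\vee\tau_2)\big)+\alpha(t\wedge\tau_i)-\beta(t\wedge\tau_j)\big\}.
\]
Set $\delta:=r+\lambda-\alpha+\beta$. The weighted flow $M$ starts at one and decays at a rate that depends only on who is active:
\[
\begin{array}{l|cccc}
\text{active firms}&\text{both}&\text{only }j&\text{only }i&\text{neither}\\ \hline
\text{decay rate of }M&\delta&\delta+\alpha&\delta-\beta&r
\end{array}
\]
Because $\lambda>\alpha$, the first three rates exceed $r$.

\paragraph{Transparency and trust.}
When a firm stops, its rival receives \emph{news} after an independent exponential lag with rate $\omega>0$. News proves that a stop has occurred but does not date it. Types are private and independent. With probability $p\in(0,1)$ a firm is \emph{rational} and has the payoff above; otherwise it is \emph{crazy} and never stops. Write $\ell:=p/(1-p)$.

\paragraph{Equilibrium.}
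A strategy measurably assigns a possibly random planned stopping date to each history at which the firm is active. A plan is kept until its date is reached or news arrives, and the firms randomize independently. Equilibrium means perfect Bayesian equilibrium: plans are optimal at every history, beliefs follow Bayes' rule where it applies, and a firm with news is certain that its rival has stopped.

\paragraph{Values and thresholds.}
We measure continuation values per unit of current $M$. If $M$ decays at rate $c$ until news arrives and at rate $r$ afterward, the value is $\int_0^\infty e^{-(c+\omega)t}(1+\omega/r)\de t=(1+\omega/r)/(c+\omega)$. Hence firm $i$'s value is $1/r$ once both firms have stopped, and
\begin{align*}
V_R&:=1/\delta &&\text{if both race forever,}\\
V_0&:=1/(\delta+\alpha) &&\text{if $i$ has stopped and $j$ never stops,}\\
V_S&:=(1+\omega/r)/(\delta+\alpha+\omega) &&\text{if $i$ has stopped and $j$ stops on news,}\\
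V_W&:=(1+\omega/r)/(\delta-\beta+\omega) &&\text{if $j$ has stopped and $i$ stops on news.}
\end{align*}
All four are below $1/r$. Define
\[
A:=V_S-V_R,\qquad L:=1/r-V_W>0,\qquad C:=V_R-V_0>0.
\]
Thus $A$ is the gain from stopping ahead of a rival who will follow, $L$ is the gain from joining a rival who has stopped without waiting for the news, and $C$ is the cost of stopping against a crazy rival. FK's thresholds are
\[
\underline\ell:=C/L,\qquad
\bar\ell:=\begin{cases}C/A&\text{if }A>0,\\ \infty&\text{otherwise.}\end{cases}
\]

\section{Deadlines}

\begin{definition}
A firm uses the \emph{deadline} $x\in[0,\infty]$ if it stops at date $x$ or on news, whichever comes first. It \emph{waits} if $x=\infty$.
\end{definition}

\begin{lemma}[Gain from a deadline]\label{lem:gain}
Suppose the rational type of firm $j$ uses the deadline $y\in[0,\infty]$. Firm $i$'s expected payoff from a finite deadline $x$, minus its expected payoff from waiting, is $(1-p)\,G(x,y)$, where
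\[
G(x,y):=e^{-\delta x}\big[\ell\,h(y-x)-C\big],
\tag{GAIN}\label{eq:gain}
\]
$h(\infty):=A$, and
\[
h(z):=\begin{cases}
L\,e^{(\omega-\beta)z}&\text{if }z\le0,\\[2pt]
A+e^{-\delta z}\big[e^{-(\omega+\alpha)z}(1/r-V_S)-(V_W-V_R)\big]&\text{if }z\ge0.
\end{cases}
\]
\end{lemma}

The idea is that adding a deadline at $t$ changes play only if its owner is still active at $t$. In that event it exchanges one continuation value for another.

\begin{proof}
Against a crazy rival, the deadline $x$ exchanges $V_R$ for $V_0$ when $M_x=e^{-\delta x}$, so it costs $e^{-\delta x}C$.

Let $u(x,y)$ be firm $i$'s expected payoff against a rational rival. Start from $u(\infty,\infty)=V_R$ and add the finite deadlines in chronological order. The earlier one finds both firms active, so
\[
u(x,\infty)=V_R+e^{-\delta x}(V_S-V_R),\qquad
u(\infty,y)=V_R+e^{-\delta y}(V_W-V_R).
\]
The later one matters only if the earlier stop is still undetected. The remaining lag is then again exponential, so this deadline exchanges $V_W$ or $V_S$ for $1/r$:
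\begin{align*}
u(x,y)&=u(\infty,y)+e^{-\omega(x-y)}\cdot e^{-\delta x+\beta(x-y)}\cdot(1/r-V_W)&&\text{if }y\le x,\\
u(x,y)&=u(x,\infty)+e^{-\omega(y-x)}\cdot e^{-\delta y-\alpha(y-x)}\cdot(1/r-V_S)&&\text{if }x\le y<\infty.
\end{align*}
In each line the three factors are the probability of no detection, the value of $M$ at the later deadline on that event, and the change in continuation value. In every case, subtracting $u(\infty,y)$ from $u(x,y)$ leaves $e^{-\delta x}h(y-x)$. Averaging over the rival's type gives \eqref{eq:gain}.
\end{proof}

The function $h$ is continuous with $h(0)=L$, positive on $(-\infty,0]$, and bounded below. Set $G(\infty,y):=0$. Then $G(\cdot,y)$ is continuous on $[0,\infty]$, since $\delta>\beta$. The next lemma says that $G$ is all we need to know about the dynamic game.

\begin{lemma}[Deadlines suffice]\label{lem:reduce}
\leavevmode
\begin{itemize}
\item[(a)] In any equilibrium the rational types use independent random deadlines $X_1,X_2$, and $X_i$ almost surely maximizes $G_i(x):=\Ex\,G(x,X_j)$ over $[0,\infty]$.
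\item[(b)] If $x_1,x_2\in[0,\infty]$ and each $x_i$ maximizes $G(\cdot,x_j)$, then the rational types use these deadlines in some equilibrium.
\end{itemize}
\end{lemma}

\begin{proof}
After news, $M$ decays at rate $\delta-\beta>r$ until the firm stops and at rate $r$ afterward. Stopping at once is therefore uniquely optimal, whatever the firm believes about the date of its rival's stop. So the initial plan acts as a deadline, and optimality at date zero gives (a).

For (b), let rational firms stop on news and use Bayes' rule where it applies. It applies at every history without news, because the rival may be crazy. Two deadlines in $[t,\infty]$ produce the same play unless the firm reaches $t$ without news, so they are ranked at that history as they are at date zero. It is thus enough to prescribe there a maximizer of $G(\cdot,x_j)$ on $[t,\infty]$. Take $x_i$ if $t\le x_i$, and otherwise the earliest maximizer, which exists by continuity. This plan stays fixed until its date is reached. In particular it is nondecreasing in $t$, hence measurable.
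\end{proof}

\section{Trust}

As in FK's main text, we take $\omega\ge\beta$. Appendix~\ref{app:slow} treats $\omega<\beta$.

\begin{proposition}[Trust zones]\label{prop:main}
Suppose $\omega\ge\beta$.
\begin{itemize}
\item[(i)] If $\ell<\min\{\underline\ell,\bar\ell\}$, then in every equilibrium $\tau_1=\tau_2=\infty$ almost surely, so disaster is certain.
\item[(ii)] There is an equilibrium in which no firm ever stops if and only if $\ell\le\bar\ell$. There is an equilibrium in which rational firms stop at date zero if and only if $\ell\ge\underline\ell$.
\item[(iii)] If $\ell>\bar\ell$, then in every equilibrium
\[
\Pr\big(\tau_1=\tau_2=\infty\mid\text{both firms rational}\big)\le(\bar\ell/\ell)^2.
\]
\end{itemize}
\end{proposition}

Under FK's assumption $\underline\ell<\bar\ell$, this contains all of their Proposition~9. Part (i) is the low zone. Part (ii) supplies both outcomes of the medium zone $\underline\ell\le\ell\le\bar\ell$, as well as the immediate stop in the high zone $\ell>\bar\ell$. Part (iii) is the bound in the high zone.

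The logic is that no timing by a rational rival makes a deadline more valuable than both a simultaneous stop, worth $L$, and no deadline at all, worth $A$. If neither covers the expected loss against a crazy rival, nobody sets a deadline. On the other hand, a very late deadline earns $A$ against every rival who waits and loses nothing against a rival who has already stopped. A firm is therefore willing to wait only if its rational rival is unlikely to wait too.

\begin{proof}
We use Lemma~\ref{lem:reduce} throughout.

\smallskip\noindent\emph{Part (i).}
For $z\le0$ we have $h(z)\le L$, because $\omega\ge\beta$. For $z\ge0$, replacing $e^{-(\omega+\alpha)z}$ by one gives
\[
h(z)\le(1-e^{-\delta z})A+e^{-\delta z}L.
\]
Hence $\ell h\le\ell\max\{A,L\}<C$, so $G_i(x)<0=G_i(\infty)$ for every finite $x$. Both firms wait, and neither is ever the first to stop.

\smallskip\noindent\emph{Part (ii).}
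For finite $x$,
\[
G(x,\infty)=e^{-\delta x}(\ell A-C),\qquad
G(x,0)\le e^{-\delta x}(\ell L-C),
\tag{ENDS}\label{eq:ends}
\]
with equality on the right at $x=0$. Waiting gains zero. So $\infty$ is a best reply to $\infty$ exactly when $\ell A\le C$, and $0$ is a best reply to $0$ exactly when $\ell L\ge C$.

\smallskip\noindent\emph{Part (iii).}
Here $\bar\ell<\infty$, so $A>0$. The probability to be bounded is $s_1s_2$, where $s_i:=\Pr(X_i=\infty)$. Suppose it is positive. Then waiting is optimal for each firm $i$, so $\ell\,\Ex\,h(X_j-x)\le C$ for every finite $x$. As $x\to\infty$, the integrand equals $A$ on $\{X_j=\infty\}$ and is eventually positive on $\{X_j<\infty\}$. Since $h$ is bounded below, Fatou's lemma gives $\ell As_j\le C$. Thus $s_j\le\bar\ell/\ell$ for both firms.
\end{proof}

\section{Conclusion}

The three trust zones are properties of one function of the gap between two deadlines. Its value at zero governs simultaneous stopping, its value at infinity governs stopping first, and no other gap gives a stronger incentive than both. The same function settles two neighboring cases.

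\paragraph{Reversed thresholds.}
Suppose $\omega\ge\beta$ and $\bar\ell<\ell<\underline\ell$. FK remark that their high-trust conclusion extends to this ordering. The quadratic bound does extend, but by Proposition~\ref{prop:main}(ii) the joint stop at date zero is not an equilibrium outcome here. Instead, \eqref{eq:ends} shows that the deadlines $0$ and $\infty$ are best replies to each other, so there is an equilibrium in which one rational firm stops at once and the other follows on news.

\paragraph{No crazy types.}
If $p=1$, the gain from a deadline is $e^{-\delta x}h(y-x)$, and the proof of part (iii) shows that $s_1s_2>0$ implies $As_j\le0$. When $A>0$, some firm therefore stops almost surely and its rival follows. This is Proposition~12(ii) of FK.

\appendix

\begin{center}
\large\textbf{APPENDIX}
\end{center}

\section{Further Results}

\subsection{Slow news}\label{app:slow}

When $\omega<\beta$, the function $h$ exceeds $L$ on $(-\infty,0)$. Following FK, we then compare a deadline with a slightly later one. Note that $L=(\lambda-\alpha)/[r(\delta-\beta+\omega)]$. Let $L_\beta:=(\lambda-\alpha)/(r\delta)$ be its value at $\omega=\beta$, and let $\underline\ell_\beta:=C/L_\beta$. The next result gives the three zones of FK's Proposition~13.

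\begin{proposition}[Trust zones with slow news]\label{prop:slow}
If $\omega<\beta$, statements (i)--(iii) of Proposition~\ref{prop:main} hold with $\underline\ell_\beta$ in place of $\underline\ell$.
\end{proposition}

\begin{proof}
We used $\omega\ge\beta$ only for part (i) and for the stop at date zero. Differentiating \eqref{eq:gain} gives
\[
\frac{e^{\delta x}}{\delta}\,\partial_xG(x,y)\
\begin{cases}
=C-\ell L_\beta\,e^{(\beta-\omega)(x-y)}&\text{if }x>y,\\
\ge C-\ell A&\text{if }x<y.
\end{cases}
\]
The term dropped in the second line comes from $e^{-\delta y-(\omega+\alpha)(y-x)}(1/r-V_S)$, which increases in $x$. Thus $G(\cdot,0)$ is decreasing if $\ell L_\beta\ge C$ and initially increasing otherwise. This settles the stop at date zero.

If $\ell<\min\{\underline\ell_\beta,\bar\ell\}$, choose $\e>0$ with $\ell L_\beta e^{(\beta-\omega)\e}<C$. Then $G(\cdot,y)$ is strictly increasing on $[0,y+\e]$ for every $y\in[0,\infty]$. Fix an equilibrium and let $m_i$ be the essential infimum of $X_i$. Since $G_i$ is strictly increasing on $[0,m_j+\e]$, we have $m_i\ge m_j+\e$ for both firms. Hence $m_1=m_2=\infty$.
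\end{proof}

\subsection{Perfect transparency}\label{app:perfect}

Date-zero comparisons also give FK's bounds on the frontier, their Propositions 1 and 2. Now both firms are rational, a stop is seen at once and can be answered at the same date, and equilibrium means subgame-perfect equilibrium. The flow profit $\pi(t_i,t_j)$ and the hazard $\lambda(t)\ge0$ are general. Write $\Lambda(t):=\int_0^t\lambda(s)\de s$ and $g(x,y):=\partial_x\log\pi(x,y)-\lambda(x)$. We impose FK's assumptions.

\begin{assumption}\label{ass:general}
The hazard $\lambda$ is $C^1$ and nondecreasing. The profit $\pi$ is $C^2$ and positive, with $\partial_x\pi>0>\partial_y\pi$. The index $g(x,y)$ is nondecreasing in $y$, and strictly decreasing in $x$ on $[y,\infty)$. The function $s\mapsto e^{-rs}\sup_{t\le s}e^{-\Lambda(t)}\pi(t,0)$ is integrable on $[0,\infty)$.
\end{assumption}

A firm that stops at $x$ while its rival stops at $y$ earns
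\[
U(x,y):=\int_0^\infty e^{-rs-\Lambda(s\wedge(x\vee y))}\,\pi(s\wedge x,s\wedge y)\de s.
\]
With $\inf\varnothing=\infty$, the monopolist's threshold and the representative firm's threshold are
\[
\underline\tau:=\inf\{t\ge0:g(t,0)\le0\},\qquad
\tau^R:=\inf\{t\ge0:t\text{ maximizes }U(\cdot,t)\text{ on }[t,\infty]\}.
\]

\begin{proposition}[Bounds on the frontier]\label{prop:frontier}
Under Assumption~\ref{ass:general}, every equilibrium satisfies $\underline\tau\le\tau_1\vee\tau_2\le\tau^R$ almost surely.
\end{proposition}

The frontier is the follower's best reply to the first stop. That reply is monotone, and the first stop lies in $[0,\tau^R]$. The two deviations below are FK's, applied here to the whole random plan at date zero.

\begin{proof}
The integrable function in Assumption~\ref{ass:general} dominates the integrand of $U$, so $U$ is bounded and continuous on $[0,\infty]^2$. It is strictly decreasing in $y$. For $y<x<\infty$,
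\[
\partial_xU(x,y)=e^{-rx-\Lambda(x)}\,\pi(x,y)\,g(x,y)/r,
\]
so the unique maximizer of $U(\cdot,y)$ on $[y,\infty]$ is $\chi(y):=\inf\{x\ge y:g(x,y)\le0\}$, with $\chi(\infty):=\infty$. The map $\chi$ is nondecreasing because $g$ is nondecreasing in $y$. It is right-continuous because $x>\chi(y)$ implies $g(x,y)<0$, which persists when $y$ rises slightly. By definition $\chi(0)=\underline\tau$. Since $\tau^R$ is the infimum of the fixed points of $\chi$, right-continuity gives $\chi(\tau^R)=\tau^R$.

Fix an equilibrium. A firm that sees its rival stop at $y$ must stop at $\chi(y)$. Let $X_i$ be the date at which firm $i$ plans to stop if it has seen no stop, and let $m:=X_1\wedge X_2$.

First let firm 1 replace $X_1$ by $X_1+\e$. As $\e\downarrow0$, its realized gain converges to $U(\chi(m),m)-U(m,m)$ on $\{X_1=X_2<\infty\}$ and to zero elsewhere. This limit is nonnegative, and by bounded convergence and optimality its expectation is at most zero. So $\chi(m)=m$ almost surely on ties, and therefore $\tau_1\vee\tau_2=\chi(m)$ almost surely.

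Next let firm 1 replace $X_1$ by $X_1\wedge\tau^R$. Since $\chi(\tau^R)=\tau^R$, the outcome is unchanged on $\{m\le\tau^R\}$ and becomes $(\tau^R,\tau^R)$ on $\{m>\tau^R\}$. On the latter event $U(\tau^R,\tau^R)\ge U(\tau_1,\tau^R)>U(\tau_1,\tau_2)$, so the event must have probability zero. Thus, almost surely,
\[
\underline\tau=\chi(0)\le\chi(m)=\tau_1\vee\tau_2\le\chi(\tau^R)=\tau^R.\qedhere
\]
\end{proof}

\end{document}
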